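\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title{On the simplicial volume of symplectically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed symplectically hyperbolic manifolds with vanishing simplicial volume and vanishing minimal volume entropy in all even dimensions greater than two. In dimension four we show that every non-negative rational number is the simplicial volume of a symplectically hyperbolic manifold. The vanishing rests on a determination of the hyperbolic cohomology classes of graphs of flat tori.
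\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A closed symplectic manifold $(M,\omega)$ is called symplectically hyperbolic if the lift of $\omega$ to the universal covering has a bounded primitive. This condition goes back to Gromov~\cite{Gro91} in the K\"ahler case, and was studied in general by Polterovich~\cite{Pol} and K\c{e}dra~\cite{Ked}. It holds whenever $[\omega]$ is a bounded cohomology class. In that case the top power of $[\omega]$ is bounded too, so that $M$ has positive simplicial volume. Gromov~\cite[Section~6C]{Gro93} conjectured that every class of degree two with a bounded primitive is bounded, which would imply that all symplectically hyperbolic manifolds have positive simplicial volume. The conjecture was disproved by Ascari and Milizia~\cite{AM}, after Frigerio and Sisto~\cite{FS} had disproved its analogue for finitely generated groups. The class found in~\cite{AM} has square zero, and, as far as we know, it has remained open whether the consequence for the simplicial volume is true. We show that it is false in every even dimension greater than two. We do not settle the corresponding question for K\"ahler hyperbolic manifolds.

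In Section~\ref{s:tori} we consider complexes glued from flat tori and flat cylinders. Theorem~\ref{t:tori} says that on such a complex every atoroidal class has a bounded primitive, and its proof writes one down. In Section~\ref{s:lef} we realize classes of degree two by symplectic four-manifolds. This is done in Theorem~\ref{t:real} by a variation on the constructions of~\cite{ABKP,Kor,Ked,BK}, which keeps exact track of the fundamental class.

The main results are in Section~\ref{s:appl}. Theorem~\ref{t:zero} provides symplectically hyperbolic manifolds whose simplicial volume and minimal volume entropy vanish. Theorem~\ref{t:rational} shows that symplectically hyperbolic four-manifolds attain all non-negative rational simplicial volumes. For four-manifolds with no additional structure this is a theorem of Heuer and L\"oh~\cite{HL}.

\section{Graphs of tori and hyperbolic classes}\label{s:tori}

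Let $X$ be a connected finite simplicial complex. We use piecewise smooth differential forms and metrics on $X$, as in~\cite[Section~2]{BK}. A class $w\in H^2(X;\R)$ is \emph{hyperbolic} if a form representing it lifts to the differential of a bounded $1$-form on the universal covering $\tilde X$. On a closed smooth manifold it does not matter whether smooth or piecewise smooth forms are used, since either condition amounts to the existence of a bounded simplicial primitive, compare~\cite{Sik}. The class $w$ is \emph{atoroidal} if its pullback under every map $T^2\to X$ vanishes, and \emph{bounded} if it is represented by a bounded singular cocycle.

We need the following facts. The hyperbolic classes form a linear subspace, and pull back to hyperbolic classes under continuous maps of finite complexes~\cite[Section~2]{BK}. Bounded classes are hyperbolic, see~\cite{Sik} and~\cite[Theorem~2.1]{Ked}. Hyperbolic classes are atoroidal, see~\cite[Proposition~1.9]{Ked} and~\cite[Theorem~3.2]{BK}.

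\begin{defn}
A \emph{graph of flat tori} is a connected space obtained from finitely many disjoint flat $2$-tori, called the vertex tori, by attaching finitely many cylinders $Z=(\R/\ell_Z\Z)\times[0,1]$. Each boundary circle of a cylinder is attached along a closed geodesic of unit speed in a vertex torus.
\end{defn}

Such a space $X$ can be triangulated by affine simplices. Its universal covering consists of Euclidean planes joined by strips in the pattern of a tree. In particular $X$ is aspherical.

Denote by $(s,r)$ the coordinates on a cylinder. Suppose that $w\in H^2(X;\R)$ vanishes on the vertex tori. Then $w$ comes from the cohomology of $X$ relative to these tori. It is therefore represented by a form $\eta$ which is zero on the vertex tori and equals $c_Z\,dr\wedge ds$ on each cylinder $Z$, for some constants $c_Z$.

By a \emph{crossing} we mean a triple $z=(Z,\delta,\varepsilon)$, where $Z$ is a cylinder and $\delta,\varepsilon\in\{\pm1\}$. We think of it as traversing $Z$ in the direction $\delta\,\partial_r$, with the circles oriented by $\varepsilon\,\partial_s$. At each end of $Z$ the vector $\varepsilon\,\partial_s$ determines a parallel unit vector field on a vertex torus. Let $\mathcal D$ be the finite directed graph whose vertices are these vector fields, and in which each crossing is an edge from its initial to its terminal vector field. We give $z$ the \emph{weight}
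\[ o(z)=\delta\,\varepsilon\,c_Z \ . \]
The weight of a directed path in $\mathcal D$ is the sum of the weights of its edges.

\begin{thm}\label{t:tori}
Let $X$ be a graph of flat tori. For $w\in H^2(X;\R)$ the following are equivalent:
\begin{enumerate}
\item $w$ is hyperbolic,
\item $w$ is atoroidal,
\item $w$ vanishes on the vertex tori, and every closed directed path in $\mathcal D$ has weight zero.
\end{enumerate}
\end{thm}
\begin{proof}
We have already recalled that (1) implies (2).

Assume (2). Then $w$ vanishes on the vertex tori. Let $z_1,\dots,z_k$ be a closed directed path in $\mathcal D$. Consecutive cylinders of this path are attached along parallel closed geodesics of the same flat torus, so their circumferences are commensurable. Let $L$ be a common integer multiple of all these circumferences. We move a closed geodesic of length $L$ across the first cylinder, translate it inside the vertex torus to the boundary of the second cylinder, and so on, until it is back in its initial position with its initial orientation. This sweeps out a map $T^2\to X$ over which the integral of $\eta$ is $L\sum_i o(z_i)$. Thus (3) holds.

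Now assume (3), and let $C$ be the sum of $|o(z)|$ over all crossings. Deleting closed subpaths from a directed path does not change its weight. Hence every directed path has weight at most $C$ in absolute value. Since there are only finitely many attaching geodesics, there is a constant $0\le\kappa<1$ such that $|\langle e,e'\rangle|\le\kappa$ whenever $e$ and $e'$ are unit tangent vectors of two non-parallel attaching geodesics in the same vertex torus.

We define a constant $1$-form $\xi_P$ on each plane $P\subset\tilde X$ by induction on the distance in the tree from a fixed plane $P_0$. Put $\xi_{P_0}=0$. Suppose that $P'$ is joined to $P$ by a strip, and is further from $P_0$ than $P$ is. Orient the lines of the strip. The passage from $P$ to $P'$ then covers a crossing $z$, with initial unit vector $e$ in $P$ and terminal unit vector $e'$ in $P'$. We set
\begin{equation}\label{eq:rec}
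\xi_{P'}=\bigl(\xi_P(e)+o(z)\bigr)\,\langle e',\cdot\,\rangle \ .
\end{equation}
Reversing the orientation changes the signs of $e$, $e'$ and $o(z)$, so $\xi_{P'}$ is well defined. As $\xi_{P'}(e')-\xi_P(e)=o(z)$, there is a unique constant $a$ for which the form $(a+c_Zr)\,ds$ on the strip agrees with $\xi_P$ and $\xi_{P'}$ along the two boundary lines. All these forms fit together to a primitive of the lift of $\eta$.

The norm of this primitive on a strip is largest on the boundary of the strip. So it remains to bound the $\xi_P$, and we claim that
\[ |\xi_P|\le \frac{C}{1-\kappa} \ . \]
Let $P_0,P_1,\dots,P_m=P$ be the geodesic from $P_0$ to $P$ in the tree, and assume the claim for $P_0,\dots,P_{m-1}$. Let $j<m$ be the smallest index with the property that for all $j<i<m$ the two strips of this geodesic which meet $P_i$ do so along parallel lines. The strips between $P_j$ and $P_m$ can be oriented so that they cover a directed path in $\mathcal D$. If $e$ is its initial vector, then \eqref{eq:rec} gives
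\[ |\xi_{P_m}|\le |\xi_{P_j}(e)|+C \ . \]
For $j=0$ the first summand is zero. For $j>0$ the form $\xi_{P_j}$ is a multiple of $\langle e',\cdot\,\rangle$, where $e'$ is not parallel to $e$, by the minimality of $j$. So the first summand is at most $\kappa\,|\xi_{P_j}|\le\kappa C/(1-\kappa)$. This proves the claim, and with it (1).
\end{proof}

We write $\|\cdot\|_1$ for the $\ell^1$-seminorm on real singular homology, and apply it to integral classes through their real images. It is not increased by continuous maps, and it vanishes on the fundamental class of a torus.

\begin{cor}\label{c:example}
There is a graph of flat tori $X$ with a hyperbolic class $w\in H^2(X;\R)$ and a class $\alpha\in H_2(X;\Z)$ such that $w(\alpha)=1$ and $\|\alpha\|_1=0$.
\end{cor}
\begin{proof}
Take the single vertex torus $T=\R^2/\Z^2$, and identify a primitive vector in $\Z^2$ with the corresponding closed geodesic through the origin. Attach a cylinder $Z_1$ running from $(1,1)$ to $(1,-1)$, and a cylinder $Z_2$ running from $(2,1)$ to $(2,-1)$. The boundaries of $Z_1$ and $Z_2$ are homologous in $T$. Hence $Z_1-Z_2$ can be completed by a chain in $T$ to an integral cycle. Let $\alpha$ be its homology class, and let $w$ be the class of a form $\eta$ as above which vanishes on $T$ and on $Z_2$, and has integral $1$ over $Z_1$. Then $w(\alpha)=1$.

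The four attaching geodesics are pairwise non-parallel. Therefore each component of $\mathcal D$ consists of two vertices and two opposite edges $(Z,1,\varepsilon)$ and $(Z,-1,\varepsilon)$. These have opposite weights, so $w$ is hyperbolic by Theorem~\ref{t:tori}.

Multiplication by $2$ on $T$ and on the circle factors of the cylinders defines a map $\mu\colon X\to X$. It acts on $H_2(X,T;\Z)$ as multiplication by $2$, so that $\mu_*\alpha-2\alpha$ is a multiple of $[T]$. Thus $2\|\alpha\|_1=\|\mu_*\alpha\|_1\le\|\alpha\|_1$, and $\|\alpha\|_1=0$.
\end{proof}

\begin{rem}
The class $w$ is hyperbolic but not bounded. The existence of such classes is the theorem of Ascari and Milizia~\cite{AM}. Their group is also the fundamental group of a graph of flat tori, and their argument, which goes through a linear isoperimetric inequality, also distinguishes between parallel and non-parallel lines. Their example could be used in place of Corollary~\ref{c:example} in what follows.
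\end{rem}

\section{Lefschetz fibrations and fundamental classes}\label{s:lef}

We shall obtain symplectic forms from Gompf's extension of Thurston's construction to Lefschetz fibrations. The following statement is contained in~\cite[Theorem~10.2.18]{GS} and its proof, see also~\cite{Gom}.

\begin{thm}[Gompf]\label{t:gompf}
Let $\pi\colon M\to B$ be a Lefschetz fibration of a closed oriented four-manifold over a closed oriented surface, all of whose fibers are irreducible. Let $b\in H^2(B;\R)$ be the orientation class, and let $e\in H^2(M;\R)$ be positive on the fiber. Then for all sufficiently large $k$ the class $e+k\,\pi^*b$ is represented by a symplectic form.
\end{thm}

From now on $B$ is the closed oriented surface of genus two.

\begin{thm}\label{t:real}
Let $\Gamma$ be a finitely presentable group, and let $\alpha\in H_2(B\Gamma;\Z)$ and $w\in H^2(B\Gamma;\R)$ satisfy $w(\alpha)>0$. Then there are a closed connected oriented four-manifold $M$ and a map $(c,\pi)\colon M\to B\Gamma\times B$ such that
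\begin{enumerate}
\item $(c,\pi)$ induces an isomorphism of fundamental groups,
\item $(c,\pi)_*[M]=2\alpha\times[B]$,
\item $c^*w+k\,\pi^*b$ is represented by a symplectic form for all sufficiently large $k$.
\end{enumerate}
\end{thm}
\begin{proof}
Represent $\alpha$ by a map $f\colon\Sigma\to B\Gamma$ of a closed connected oriented surface. After adding handles we may assume that $f_*$ is surjective on fundamental groups. Since $\Gamma$ is finitely presentable, the kernel of $f_*$ is normally generated by finitely many closed curves $\gamma_1,\dots,\gamma_m$. We can arrange that each of them is simple. To do so, put the curves in general position, replace a small disk around each point of self-intersection by a one-holed torus, and lead one of the two branches over the new handle. Then compose $f$ with the degree one map collapsing the new handles, and add the two standard curves of each new handle to the list.

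Choose a complex structure on $\Sigma$ and a very ample line bundle $L$ of degree $\ell\ge3$. Take a Lefschetz pencil in the very ample linear system $|L\boxtimes\mathcal O(2)|$ on $\Sigma\times\CP^1$, and blow up its base points. This gives a Lefschetz fibration $N\to\CP^1$ with one node in each singular fiber, for which an exceptional curve is a section. All its fibers are irreducible. Indeed, if a member of the linear system splits into two curves of bidegrees $(a_1,b_1)$ and $(a_2,b_2)$, then $a_1+a_2=\ell$ and $b_1+b_2=2$. Their intersection number $a_1b_2+a_2b_1$ is then even or equal to $\ell$, and so is not $1$.

The projection $q\colon N\to\Sigma$ is an isomorphism on fundamental groups. Its restriction $p\colon F\to\Sigma$ to a smooth fiber is a double covering with $2\ell$ branch points, and $p_*$ is surjective. We use the point $x_0\in F$ on the section as the base point, and put
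\[ K_0=\ker p_* \ \subset\ K=\ker (fp)_* \ \subset\ \pi_1(F) \ . \]
Let $N^\circ$ be the complement in $N$ of an open fibered neighborhood of $F$. It fibers over a disk. We identify its boundary with $F\times S^1$ in such a way that the section meets it in $\{x_0\}\times S^1$. This meridian of $F$ bounds a disk in $N^\circ$, so $\pi_1(N^\circ)=\pi_1(N)=\pi_1(\Sigma)$. Hence $\pi_1(\partial N^\circ)\to\pi_1(N^\circ)$ is surjective with kernel $K_0\times\Z$.

Next we treat each of the curves $\gamma_i$ separately. By an isotopy of $\gamma_i$ we can achieve that it misses the branch points, that two of them are the end points of a short arc crossing $\gamma_i$ once, and that a third one lies next to $\gamma_i$, away from this arc. Pushing $\gamma_i$ across the third point changes the monodromy of $p$ along $\gamma_i$, so we may assume that this monodromy is trivial. Let $d_i\subset F\setminus\{x_0\}$ be a lift of $\gamma_i$, and let $v_i\subset F$ be the preimage of the arc. These are simple closed curves meeting transversely in a single point. The curve $v_i$ represents a conjugacy class in $K_0$, and $K$ is normally generated by $K_0$ and $d_1,\dots,d_m$.

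Let $\tau_i$ be the Dehn twist along $d_i$, supported away from $x_0$, and let $\tau_0$ be the identity of $F$. Because $d_i$ lies in $K$, the twist $\tau_i$ preserves $K$ and induces the identity on $\pi_1(F)/K=\Gamma$. In particular $\tau_{i*}K_0\subset K$, and $fp\tau_i$ is homotopic to $fp$. On the other hand, $\tau_i(v_i)$ is freely homotopic to $v_id_i^{\pm1}$, with both factors based at their intersection point. It follows that the normal subgroups $\tau_{i*}K_0$ for $0\le i\le m$ together generate $K$.

Now choose disjoint disks $D_0,\dots,D_m\subset B$ with centers $y_0,\dots,y_m$. Let $M$ be obtained from $F\times B$ by replacing each $F\times D_i$ with a copy of $N^\circ$, attached by
\[ \tau_i\times\operatorname{id}\colon\ \partial N^\circ=F\times S^1\longrightarrow F\times\partial D_i \ . \]
This fiber sum is a Lefschetz fibration $\pi\colon M\to B$ with irreducible fibers. By van Kampen's theorem, attaching the $i$-th copy of $N^\circ$ kills exactly the normal subgroup generated by $\tau_{i*}K_0$ and $\{x_0\}\times\partial D_i$. Thus $\pi_1(M)=\Gamma\times\pi_1(B)$. Let $c\colon M\to B\Gamma$ induce the projection to the first factor. Then (1) holds. The restriction of $c$ to a fiber is homotopic to $fp$, so $c^*w$ takes the value $2w(\alpha)>0$ on the fiber, and (3) follows from Theorem~\ref{t:gompf}.

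To prove (2), consider the standard oriented cobordism $W$ from the disjoint union of $F\times B$ and $m+1$ copies of $N$ to their fiber sum $M$. It is obtained from a cylinder over the disjoint union by attaching one copy of $F\times D^2\times[0,1]$ for each sum. So $W$ is homotopy equivalent to the union of $F\times B$ and the copies of $N$, where the fiber $F$ in the $i$-th copy is glued to $F\times\{y_i\}$ by $\tau_i$. Since $fp\tau_i$ is homotopic to $fp$, there is a map $W\to B\Gamma\times B$ which, up to homotopy, is $fp\times\operatorname{id}$ on $F\times B$, and is $(fq,y_i)$ on the $i$-th copy of $N$. Its restriction to $M$ induces the same homomorphism of fundamental groups as $(c,\pi)$, and so is homotopic to $(c,\pi)$. On each copy of $N$ the map factors through the surface $\Sigma$, and therefore sends $[N]$ to zero. We conclude that
\[ (c,\pi)_*[M]=(fp)_*[F]\times[B]=2\alpha\times[B] \ . \qedhere \]
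\end{proof}

\begin{rem}
Lefschetz fibrations over $S^2$ with arbitrary fundamental group were first constructed by Amor\'os, Bogomolov, Katzarkov and Pantev~\cite{ABKP}. Imposing relations through fiber sums twisted by Dehn twists is the method of Korkmaz~\cite{Kor}. Passing to a base of higher genus in order to make the symplectic class aspherical is done in~\cite[Section~3.3]{Ked} and~\cite[Corollary~4.3]{BK}. We have gone through the construction because we need the exact formula~(2).
\end{rem}

\section{Simplicial volume and volume entropy}\label{s:appl}

The simplicial volume of a closed oriented manifold is $\|M\|=\|[M]\|_1$. By Gromov's mapping theorem~\cite[Section~3.1]{Gro82}, a map inducing an isomorphism of fundamental groups preserves $\|\cdot\|_1$. The minimal volume entropy of $M$ is the infimum, over all Riemannian metrics of volume one, of the exponential growth rate of the volumes of balls in the universal covering. We use the following special case of a criterion of Babenko and Sabourau:

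\begin{thm}[\cite{BS}]\label{t:BS}
Let $M$ be a closed connected triangulated manifold with a simplicial map onto a complex of smaller dimension. Suppose that for every component of every fiber the image of its fundamental group in $\pi_1(M)$ has polynomial growth. Then the minimal volume entropy of $M$ is zero.
\end{thm}

We can now answer the question from the introduction.

\begin{thm}\label{t:zero}
For every $n\ge2$ there is a closed connected symplectically hyperbolic manifold of dimension $2n$ whose simplicial volume and minimal volume entropy are both zero.
\end{thm}
\begin{proof}
Let $X$, $w$ and $\alpha$ be as in Corollary~\ref{c:example}. Since $X$ is aspherical, we can apply Theorem~\ref{t:real} with $B\Gamma=X$. We obtain a symplectic four-manifold $(M,\omega)$ with $[\omega]=c^*w+k\,\pi^*b$. The class $w$ is hyperbolic, and so is the bounded class $b$. By naturality and linearity, $[\omega]$ is hyperbolic. For the same reason the product symplectic form on $M_n=M\times B^{n-2}$ has a hyperbolic class.

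The map $\varphi=(c,\pi)\times\operatorname{id}\colon M_n\to X\times B^{n-1}$ is an isomorphism on fundamental groups, and sends $[M_n]$ to $2\alpha\times[B^{n-1}]$. The mapping theorem and the standard triangulation of a product of simplices give
\[ \|M_n\|=\bigl\|2\alpha\times[B^{n-1}]\bigr\|_1\le 2\binom{2n}{2}\,\|\alpha\|_1\,\|B^{n-1}\|=0 \ . \]

Collapsing the vertex torus of $X$ to a point and each cylinder to its interval factor defines a piecewise linear map $\rho$ from $X$ to a graph $\Theta$. Choose triangulations for which $\rho\times\operatorname{id}\colon X\times B^{n-1}\to\Theta\times B^{n-1}$ is simplicial, and replace $\varphi$ by a simplicial approximation. The composition $(\rho\times\operatorname{id})\circ\varphi$ maps $M_n$ onto a complex of dimension at most $2n-1$. Each of its fibers is sent by $\varphi$ into a torus or a circle. As $\varphi_*$ is injective, the fundamental group of each component of a fiber has finitely generated abelian image in $\pi_1(M_n)$. So the minimal volume entropy of $M_n$ vanishes by Theorem~\ref{t:BS}.
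\end{proof}

The restriction on $n$ is necessary, because a symplectically hyperbolic surface has genus at least two. The theorem also shows that one cannot always replace a hyperbolic symplectic class by a bounded one:

\begin{cor}
In every even dimension greater than two there is a closed symplectically hyperbolic manifold on which no symplectic form has a bounded cohomology class.
\end{cor}
\begin{proof}
If a symplectic form on $M_n$ had a bounded class, then the $n$-th power of this class would be a non-zero bounded class of top degree. This would force $\|M_n\|>0$.
\end{proof}

To obtain positive values we use two results of Heuer and L\"oh:

\begin{thm}[\cite{HL}]\label{t:HL}
For every rational number $t\ge0$ there are a finitely presentable group $\Gamma$ and a class $\alpha\in H_2(B\Gamma;\Z)$ with $\|\alpha\|_1=t$. Moreover, for arbitrary groups $\Gamma$, $\Gamma'$ and classes $\alpha\in H_2(B\Gamma;\R)$, $\alpha'\in H_2(B\Gamma';\R)$ one has
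\[ \|\alpha\times\alpha'\|_1=\tfrac32\,\|\alpha\|_1\,\|\alpha'\|_1 \ . \]
\end{thm}

\begin{thm}\label{t:rational}
Every non-negative rational number is the simplicial volume of a closed connected symplectically hyperbolic four-manifold.
\end{thm}
\begin{proof}
The value zero is covered by Theorem~\ref{t:zero}. Given a rational number $t>0$, choose $\Gamma$ and $\alpha$ as in Theorem~\ref{t:HL} with $\|\alpha\|_1=t/12$. Since this norm is positive, the Hahn--Banach theorem provides a bounded class $w\in H^2(B\Gamma;\R)$ with $w(\alpha)>0$. Let $M$ be given by Theorem~\ref{t:real}. Its symplectic class $c^*w+k\,\pi^*b$ is bounded, and hence hyperbolic. As $\|B\|=4$, the mapping theorem and the product formula yield
\[ \|M\|=\bigl\|2\alpha\times[B]\bigr\|_1=\tfrac32\cdot2\,\|\alpha\|_1\cdot4=t \ . \qedhere \]
\end{proof}

\begin{rem}
The idea of prescribing simplicial volumes in dimension four through products of classes of degree two is that of~\cite{HL}, where the manifolds are produced by surgery. Theorem~\ref{t:rational} shows that the absence of a gap above zero persists for symplectic, and even for symplectically hyperbolic, four-manifolds.
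\end{rem}

\begin{rem}
The twisted fiber sums in the proof of Theorem~\ref{t:real} are not holomorphic operations. Our arguments therefore leave open whether every K\"ahler hyperbolic manifold has positive simplicial volume. Theorem~\ref{t:zero} shows that a proof of positivity would have to use more than the bounded primitive and the symplectic structure.
\end{rem}

\end{document}
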